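# A Short Proof of the Optimality of Maximal Independent Graph Scheduling

Claude

*Autonomous unpublished manuscript*

*Abstract*—An interference network loses part of its sum-capacity when its transmitters know only nearby channel gains. Aggarwal, Avestimehr and Sabharwal determined which networks lose nothing with one or two hops of knowledge, and showed that time-sharing between such subnetworks is optimal for many topologies. Their two-hop proof goes through eleven three-user topologies and relies on the capacity region of the one-to-many channel. We give a short, self-contained proof of these results for the linear deterministic and Gaussian models together. One rule replaces the case analysis: if less than a fifth of the sum-capacity is lost, then a user, any of its interferers and any other neighbor of that user are fully connected. One inequality supplies both the bounds behind this rule and the one-to-many outer bound.

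## I. INTRODUCTION

### A. Overview

In a large wireless network, no node can track every channel gain. Each transmitter chooses its rate and code from the gains near it, and different transmitters see different gains. The cost of this is measured in [1] by the normalized sum-capacity $\alpha^*(h)$, the largest fraction of the sum-capacity that can be guaranteed with $h$ hops of knowledge.

The main result of [1] is that maximal independent graph (MIG) scheduling attains $\alpha^*(h)$ for many networks. It has two parts. The first identifies the *independent graphs*, the networks with $\alpha^*(h)=1$, for $h=1,2$ [1, Theorems 2 and 3]. The second shows that time-sharing between them is optimal for chains, $d$-to-many networks and several other families [1, Theorems 4, 6 and 7].

Most of the work lies in the two-hop characterization. Its converse in [1] bounds eleven three-user topologies in turn and then reduces larger networks to these. The Gaussian version is written out for one of the eleven. Its achievability rests on the capacity results of [5].

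### B. Main Contributions

We prove both parts in full, for both channel models, using only textbook information theory. There are three simplifications.

1. The two-hop converse follows from a closure rule on the connectivity graph, with no enumeration of topologies. The lemma behind the rule also gives every two-hop outer bound needed for the optimality of MIG scheduling.
2. The two-hop outer bounds come from one inequality (Lemma 1), which has the same form in the two models.
3. No capacity region is needed. The one-to-many outer bound is a sum of instances of Lemma 1, and the matching Gaussian scheme is checked with the triangle inequality.

We do not treat the separate results of [1] on coded set scheduling and three-hop views.

### C. Related Work

Local views were studied in [3], where an interfering transmitter yields to a user that cannot see it. The deterministic two-hop characterization first appeared in [2], also by case analysis. The proofs in [1] and [2] are the only earlier ones we know. From [1] we take the schedules, the device of switching off an unseen direct link, and the gains used in Lemma 3. Our addition is to find hypotheses under which these arguments apply to any network and combine into one rule.

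The one-to-many sum-capacity and the idea of sending on unblocked signal levels are due to Bresler, Parekh and Tse [5]. Lemma 1 is in the tradition of [6], [7], and the two-user bounds we draw from it are known from those papers up to constants. Level-by-level accounting for local views appears in [8], and differences of the form (6) are central to [9]. The one-hop converse is the acyclic-set bound familiar from index coding [10]. Our codebooks are Gilbert's greedy packings [11].

Section II gives the model and the basic inequality. Section III identifies the independent graphs, Section IV proves the optimality of MIG scheduling, and Section V concludes. The Appendix treats the one-to-many network.

## II. PROBLEM FORMULATION

### A. Network Model

User $i\in\{1,\dots,K\}$ consists of a transmitter $\mathsf T_i$ and a receiver $\mathsf D_i$, joined by a direct link. The users' messages are independent. For $i\ne j$, write $i\to j$ if there is a cross link from $\mathsf T_i$ to $\mathsf D_j$, and $i\leftrightarrow j$ if also $j\to i$. Users $i$ and $j$ are *neighbors*, written $i\sim j$, if $i\to j$ or $j\to i$. Components are taken with respect to $\sim$.

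A state $H$ assigns a gain to each link. A link with zero gain is *off*, and is otherwise *live*. Absent links count as off. Logarithms are to base 2.

*1) Linear Deterministic Model [4]:* An input is a column of bits, with levels numbered $1,2,\dots$ from the top. The link from $\mathsf T_i$ to $\mathsf D_j$ has an integer *strength* $n_{ij}\ge0$. It delivers each level $\ell\le n_{ij}$ to position $n_{ij}-\ell+1$ of the receiver, counted from the bottom. Bits in the same position add modulo 2.

*2) Gaussian Model:* Here $Y_j=\sum_i g_{ij}X_i+Z_j$, with complex gains, unit input power and unit-variance white complex Gaussian noise. The strength of a link is $n_{ij}=\log|g_{ij}|^2\in[-\infty,\infty)$. When we specify a state by its strengths, we take $g_{ij}=2^{n_{ij}/2}$.

### B. Local View and Normalized Sum-Capacity

A link is within $h$ hops of a node if it ends a path of at most $h$ links starting at that node. Under $h$-local view, all nodes know which links exist, transmitters know the gains within $h$ hops, and receivers know the gains within $h+1$ hops. For $h\in\{1,2\}$ it follows that:

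> $\mathsf T_i$ knows the direct gain of a user $k\ne i$ if and only if $h=2$ and $i\to k$.

In a *strategy*, each node chooses its rate, code or decoder from its own view, and in every state the error probabilities vanish as the block length $N$ grows. Let $C_{sum}(H)$ be the sum-capacity with global knowledge.

**Definition 1.** *A strategy achieves $\alpha\in[0,1]$ if, for some $\tau$ independent of the state,*
$$\sum_i R_i(H)\ge\alpha\, C_{sum}(H)-\tau\quad\text{for all }H. \tag{1}$$
*The normalized sum-capacity $\alpha^*(h)$ is the supremum of the achievable $\alpha$.*

A user whose direct link is off has rate zero. If no live link joins two users of some set, then $C_{sum}$ is at least the sum of their direct strengths. Consequently, if every other direct link known to $\mathsf T_j$ is off in $H$, then
$$R_j(H)\ge\alpha\, n_{jj}-\tau. \tag{2}$$
To see this, switch off all other direct links, which leaves the view of $\mathsf T_j$ unchanged, and apply (1).

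### C. A Rate Inequality for Both Models

Fix a state and a sequence of codes with vanishing error probability. For a block $U$ of noiseless received signal, put
$$J(U)=\tfrac1N I(U;U+Z),$$
where $Z$ is the receiver noise ($Z=0$ in the deterministic model). Let $f_i(t)$ be the value of $J$ on the input of $\mathsf T_i$ as delivered by a link of strength $t$. In the deterministic model all strengths and shifts are integers, and $f_i(t)=0$ for $t\le0$. In the Gaussian model the phase of the link does not affect $J$, and $f_i(0)\le1$ by the power constraint.

**Lemma 1** (Level Inequality). *If $s\le t$, then $0\le f_i(t)-f_i(s)\le t-s$. For all $i\ne j$ and $m\ge0$, up to terms that vanish as $N\to\infty$,*
$$R_j\le f_j(n_{jj}), \tag{3}$$
$$R_j\le m+f_j(n_{jj}-m)+f_i(n_{ij}-m)-f_i(n_{ij}). \tag{4}$$

*Proof:* Let $U^{(m)}$ be $U$ attenuated by $m$, that is, shifted down by $m$ positions or multiplied by $2^{-m/2}$. Attenuation is linear and lowers the strength of a link by $m$. We claim that
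$$0\le J(U)-J(U^{(m)})\le m. \tag{5}$$
In the deterministic model, attenuation deletes $mN$ bits, so (5) is clear. In the Gaussian model, with $\mathsf h$ denoting differential entropy,
$$NJ(U^{(m)})=I(U;U+2^{m/2}Z)=\mathsf h(U+2^{m/2}Z)-\mathsf h(Z)-mN.$$
The noise $2^{m/2}Z$ is distributed as $Z$ plus independent noise. Adding independent noise cannot raise the mutual information or lower the entropy, which gives the two sides of (5). The first assertion of the lemma follows.

For independent $U$ and $V$, the chain rule and data processing give
$$\tfrac1N I(U;U+V+Z)=J(U+V)-J(V)\le J(U). \tag{6}$$
Let $U$ and $V$ be the signals reaching $\mathsf D_j$ from $\mathsf T_j$ and $\mathsf T_i$. The other signals are independent of these, so removing them cannot reduce the information about $U$. By Fano's inequality and (6),
$$R_j\le J(U+V)-J(V)+o(1).$$
Now (6) gives (3). By (5) and (6), $J(U+V)\le m+J(U^{(m)})+J(V^{(m)})$, which gives (4). ∎

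### D. A Warmup Example: Two Users

The following bounds hold whatever the other gains are. If $n_{ii}=n_{ij}=n_{jj}=n$, then (3) gives $R_i\le f_i(n)$, and (4) with $m=n$ gives $R_j\le n+2-f_i(n)$. Hence
$$R_i+R_j\le n+2. \tag{7}$$
If $n_{ii}=n_{ij}=n_{ji}=n$ and $n_{jj}=2n$, then (3), and (4) with $m=n$ at each receiver, give
$$R_i\le f_i(n),\qquad R_i\le n+2-f_j(n),\qquad R_j\le n+1+f_j(n)-f_i(n).$$
Adding these,
$$2R_i+R_j\le 2n+3. \tag{8}$$
Below, $n$ is a large integer, and $\lesssim$ and $\gtrsim$ hide additive constants independent of $n$.

### E. Examples of Interference Networks

For distinct users $i$ and $j$, the link $i\to j$ is present in:

- the *$d$-to-many* network exactly when $i\le d$;
- the *many-to-$d$* network exactly when $j\le d$;
- the *fully connected* network always;
- the *chain* exactly when $j=i+1$.

The *cyclic chain* adds $K\to1$ to the chain. Every connected network with at most two users is one-to-many or fully connected. Table I names the sixteen three-user networks, up to relabeling, with the letters of [1]. It is needed only for the last item of Theorem 4.

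**TABLE I.** Cross links of the three-user networks.

| Group | Networks |
|---|---|
| I | (a)–(d) and (p): no links; $1\to2$; $1\leftrightarrow2$; $1\to2,\ 1\to3$; all six links |
| II | $1\to2$ together with: (e) $3\to2$; (f) $2\to3$; (h) $3\to2,\ 1\to3$; (i) $2\to3,\ 3\to1$; (j) $2\leftrightarrow3$; (m) $2\leftrightarrow3,\ 3\to1$; (n) $3\to2,\ 1\leftrightarrow3$ |
| III | $1\leftrightarrow2$ together with: (g) $2\to3$; (k) $2\leftrightarrow3$; (l) $3\to1,\ 3\to2$; (o) $2\leftrightarrow3,\ 1\to3$ |

## III. SUBGRAPH SCHEDULING

### A. Maximal Independent Graph Scheduling

A *schedule* is a list $A_1,\dots,A_t$ of sets of users, each inducing a subnetwork that achieves $\alpha=1$. Only $A_s$ is active in slot $s$. The schedule has *ratio* $r/t$ if every user is active in at least $r$ slots. MIG scheduling maximizes the ratio.

**Lemma 2** (Scheduling, as in [1]). *A schedule of ratio $r/t$ achieves $\alpha=r/t$.*

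*Proof:* Let $(C_1,\dots,C_K)$ be achievable with global knowledge. Its restriction to $A_s$ is achievable in the subnetwork, since the receivers can simulate the missing interference. Every node knows at least what it would know in the subnetwork, so slot $s$ carries a sum-rate of at least $\sum_{j\in A_s}C_j-\tau_s$. Average over $s$ and maximize $\sum_jC_j$. ∎

So MIG scheduling is optimal whenever the ratio of some schedule meets an upper bound on $\alpha^*$. The same restriction argument shows that a network achieves $\alpha=1$ if each of its components does.

### B. Identifying Independent Graphs

**Theorem 1** (1-Local View Independent Graphs). *In both models, $\alpha^*(1)=1$ if there are no cross links, and $\alpha^*(1)\le1/2$ otherwise.*

*Proof:* Without cross links, every user sends at its direct link capacity. If $i\to j$, take $n_{ii}=n_{ij}=n_{jj}=n$. Then (2) and (7) give $2\alpha n\lesssim n$. ∎

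**Theorem 2** (2-Local View Independent Graphs). *In both models, $\alpha=1$ is achieved with 2-local view if every component is one-to-many or fully connected. For every other network, $\alpha^*(2)\le4/5$.*

The converse uses one lemma. In it, a user $i$ holds back in favor of $j$, and keeps doing so when a further user $w$ makes this wasteful.

**Lemma 3** (Outer Bounds with 2-Local View). *Let $j\sim w$.*

*(a) Let $S$ be a set of $d-1\ge1$ users other than $j$ and $w$. Suppose that each $i\in S$ has $i\to j$ and $j\not\to i$, and that $i\not\to w$ or $j\not\to w$. Then $\alpha^*(2)\le d/(2d-1)$.*

*(b) If some $i\ne w$ has $i\leftrightarrow j$ and $i\not\to w$, then $\alpha^*(2)\le4/5$.*

*Proof:* Fix a strategy achieving $\alpha$. In each part we define a state $H$, in which all unmentioned links are off. Let $H'$ be $H$ with the direct link of $w$ switched off. A user $k\ne w$ with $k\not\to w$ has the same view, and hence the same rate, in $H$ and $H'$.

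(a) Give strength $n$ to the direct links of $S\cup\{j,w\}$, to the links from $S$ to $j$, and to one link between $j$ and $w$. In $H'$, the only live direct link known to $\mathsf T_j$ is its own, so $R_j(H')\gtrsim\alpha n$ by (2).

For $i\in S$, the bound $R_i+R_j\lesssim n$ of (7) holds in both states, and at least one of $R_i,R_j$ is the same in both. Either way,
$$R_i(H)\lesssim n-R_j(H')\lesssim(1-\alpha)n.$$
Also $R_j(H)+R_w(H)\lesssim n$ by (7). No live link joins two users of $S\cup\{w\}$, so $C_{sum}(H)\ge dn$. Letting $n\to\infty$ in (1) gives $\alpha d\le(d-1)(1-\alpha)+1$, as required.

(b) Set $n_{ii}=n_{ij}=n_{ji}=n$. Give strength $2n$ to the direct links of $j$ and $w$ and to one link between them. Since $C_{sum}(H')\ge2n$, we have $R_i(H')+R_j(H')\gtrsim2\alpha n$. Subtracting this from (8),
$$R_i(H)=R_i(H')\lesssim2(1-\alpha)n.$$
Also $R_j(H)+R_w(H)\lesssim2n$ by (7), while users $i$ and $w$ show that $C_{sum}(H)\ge3n$. Hence $3\alpha\le2(1-\alpha)+2$. ∎

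*Proof of Theorem 2:* In a fully connected component, every node knows all the gains of the component, so the nodes can use a code designed with global knowledge. One-to-many components are treated in the Appendix.

Conversely, suppose that $\alpha^*(2)>4/5$. We claim that for distinct users,
$$i\to j\sim w\quad\Longrightarrow\quad i\to w\ \text{ and }\ j\to w. \tag{9}$$
If $j\not\to i$, this follows from Lemma 3(a) with $S=\{i\}$. If $j\to i$, Lemma 3(b) gives $i\to w$. Then $i\sim w$, and Lemma 3(b) with $i$ and $j$ exchanged gives $j\to w$.

Applying (9) again, to $j\to w\sim i$ and to $i\to w\sim j$, gives $j\to i$, $w\to i$ and $w\to j$. Thus
$$i\to j\sim w\quad\Longrightarrow\quad\{i,j,w\}\text{ is fully connected.} \tag{10}$$

Consider a component with at least three users. If it contains a pattern $i\to j\sim w$, extend that triple to a maximal fully connected set $Q$. By (10), an outside neighbor of a member of $Q$ would be linked in both directions to all of $Q$. So there is none, and $Q$ is the whole component.

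If it contains no such pattern, then a user with two or more neighbors has no interferer. Take such a user. It interferes with all its neighbors, which therefore have no other neighbor. The component is one-to-many. ∎

## IV. OPTIMALITY OF MIG SCHEDULING

### A. 1-Local View

**Theorem 3** (1-Local View Optimality). *In both models, MIG scheduling achieves $\alpha^*(1)$, with $\tau=0$, in the following networks:*

1. *the chain with $K\ge2$, where $\alpha^*(1)=1/2$;*
2. *the $d$-to-many and many-to-$d$ networks with $1\le d<K$, where $\alpha^*(1)=1/(d+1)$;*
3. *the fully connected network, where $\alpha^*(1)=1/K$;*
4. *every three-user network except the cyclic chain, where $\alpha^*(1)$ is $1$ without cross links, $1/3$ if all users are neighbors, and $1/2$ otherwise.*

*Proof:* Call users $v_1,\dots,v_k$ *ordered* if $v_a\to v_b$ whenever $a<b$. Give strength $n$ to these links and to the $k$ direct links, and switch off the rest. Receiver $v_b$ then hears $W_b+Z$, where $W_b$ is the sum of the signals of $v_1,\dots,v_b$ at strength $n$, and $W_0=0$. By Fano's inequality and (6), $R_{v_b}\le J(W_b)-J(W_{b-1})+o(1)$. Summing, and using (5) and (6),
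$$\sum_bR_{v_b}\le J(W_k)+o(1)\le n+\sum_b f_{v_b}(0)+o(1)\lesssim n.$$
Each of these rates is $\gtrsim\alpha n$ by (2), so $\alpha^*(1)\le1/k$.

Conversely, suppose the users split into $k$ classes with no cross link inside a class. Serve the classes in turn, at direct link capacity. These capacities sum to at least $C_{sum}$, so $1/k$ is achieved with $\tau=0$. It remains to find $k$ ordered users and $k$ classes.

1. Take users $1,2$, and the odd and even classes.
2. Take $1,\dots,d,d+1$ for $d$-to-many and $d+1,1,\dots,d$ for many-to-$d$. The classes are $\{1\},\dots,\{d\},\{d+1,\dots,K\}$.
3. Take all users, each in its own class.
4. Without cross links, $k=1$. With a cross link and two users that are not neighbors, these two form a class and $k=2$. Otherwise, choose one link for each pair. The result is an ordered triple or a directed cycle. Unless the network is the cyclic chain, some link of the cycle can be replaced by its reverse, giving an ordered triple. So $k=3$. ∎

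The coloring criterion [1, Theorem 5] also follows. A $k$-fold coloring of the neighbor graph with at most $2k$ colors is a schedule of ratio at least $1/2$, and Theorem 1 applies.

### B. 2-Local View

**Theorem 4** (2-Local View Optimality). *In both models, MIG scheduling achieves $\alpha^*(2)$ in the following networks:*

1. *two-user and fully connected networks, where $\alpha^*(2)=1$;*
2. *the chain with $K>2$, where $\alpha^*(2)=2/3$;*
3. *the $d$-to-many network with $1\le d<K$, where $\alpha^*(2)=d/(2d-1)$;*
4. *the many-to-one network with $K>2$, where $\alpha^*(2)=(K-1)/(2K-3)$;*
5. *the twelve three-user networks in Groups I and II, where $\alpha^*(2)$ is $1$ and $2/3$ respectively.*

*Proof:* Theorem 2 covers all cases with value 1.

For the chain and for Group II, Lemma 3(a) with $S=\{1\}$, $j=2$ and $w=3$ gives the bound $2/3$. In slot $s=1,2,3$, silence the users congruent to $s$ modulo 3. The remaining components have at most two users, so this is a schedule of ratio $2/3$.

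For the $d$-to-many network with $d\ge2$, and the many-to-one network with $d=K-1$, let $P$ be the set of the $d$ users that cause interference. Take $j\notin P$, $w\in P$ and $S=P\setminus\{w\}$. All of $P$ interferes with $j$, and $j$ interferes with nobody, so Lemma 3(a) gives the bound $d/(2d-1)$.

To meet it, activate $P$ in $d-1$ slots. Then, for each $p\in P$, use one slot for $p$ and all users outside $P$. The set $P$ is fully connected or has no cross links, and the other sets are one-to-many. Every user is active in $d$ of the $2d-1$ slots. ∎

## V. CONCLUSIONS

With two hops of knowledge, the independent graphs are determined by the rule (10), and the lemma behind that rule also proves the optimality of MIG scheduling. Neither step depends on which of the two channel models is used. For the four networks of Group III we recover the bounds $2/3\le\alpha^*(2)\le4/5$ of [1], but do not close the gap.

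## APPENDIX
## THE ONE-TO-MANY NETWORK ACHIEVES $\alpha=1$

Let user 1 be the interferer. With 2-local view, $\mathsf T_1$ and all receivers know the whole state. Every other transmitter $\mathsf T_j$ will use only its direct strength. Put $c_j=\max(n_{jj},0)$ and
$$B_j=(n_{1j}-c_j,\ n_{1j}]\quad(j\ge2),\qquad F=(0,c_1]\setminus\bigcup_{j\ge2}B_j,$$
where $B_j$ is empty if $n_{1j}=-\infty$. Thus $B_j$ is the set of levels of $\mathsf T_1$ that land on the signal of user $j$. The set $F$ is a union of at most $K$ disjoint intervals $(a,b]$, of total length $|F|$. Let
$$M=|F|+\sum_{j\ge2}c_j.$$
We show that $C_{sum}\le M+K$, and that $M$ is achieved up to a constant.

### A. Outer Bound

Let $\Delta_j$ be the increase of $f_1$ across $B_j$. Inequality (4) with $i=1$ and $m=c_j$ gives
$$R_j\le c_j+1-\Delta_j+o(1).$$
The interval $(0,c_1]$ is covered by $F$ and the $B_j$. By Lemma 1, $f_1$ is nondecreasing and increases by at most $|F|$ across $F$. So (3) gives
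$$R_1\le f_1(c_1)+o(1)\le1+|F|+\sum_{j\ge2}\Delta_j+o(1).$$
Adding, $C_{sum}\le M+K$. In the deterministic model $f_i(0)=0$, so $C_{sum}\le M$.

### B. Deterministic Scheme

Each $\mathsf T_j$ with $j\ge2$ sends uncoded bits on its top $c_j$ levels, and $\mathsf T_1$ sends uncoded bits on the levels in $F$. No bits collide, and the sum-rate is exactly $M$.

### C. Gaussian Scheme

For $x\in\mathbb C^N$ write $\|x\|^2=\frac1N\sum_k|x_k|^2$. For each $0\le a\le b$, fix in advance a maximal subset $\mathcal P(a,b)$ of the ball $\|x\|\le2^{-a/2}/K$ whose points are more than $8\cdot2^{-b/2}$ apart. By maximality, the balls of radius $8\cdot2^{-b/2}$ about these points cover that ball. Comparing volumes, the codebook $\mathcal P(a,b)$ has rate at least $b-a-2\log(8K)$. By the triangle inequality:

> A word of $\mathcal P(a,b)$ sent over a link of strength $\nu$ is decoded correctly by the nearest-neighbor rule if the rest of the received signal has norm at most $4\cdot2^{(\nu-b)/2}$.

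Each $\mathsf T_j$ with $j\ge2$ sends a word of $\mathcal P(0,c_j)$. The transmitter $\mathsf T_1$ sends a sum of words, one from $\mathcal P(a,b)$ for each interval $(a,b]$ of $F$. All inputs have norm at most 1. With probability tending to one, every noise block has norm at most 2, and we assume that this holds.

Receiver 1 decodes and subtracts the words of $\mathsf T_1$ in order of increasing $a$. At the interval $(a,b]$, put $\rho=2^{(n_{11}-b)/2}\ge1$. The later words arrive with total norm at most $\rho$ and the noise has norm at most $2\rho$, so decoding succeeds.

Now let $j\ge2$ and $c_j>0$, since otherwise there is nothing to decode. Every interval $(a,b]$ of $F$ misses $B_j$, so either $b\le n_{1j}-c_j$ or $a\ge n_{1j}$. Receiver $j$ decodes and subtracts the words of the first kind in order of increasing $a$. At each step, put $\rho=2^{(n_{1j}-b)/2}\ge2^{c_j/2}\ge1$. The later words of $\mathsf T_1$, the word of $\mathsf T_j$ and the noise arrive with norms at most $\rho$, $\rho$ and $2\rho$, so decoding succeeds.

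The words of the second kind arrive with total norm at most 1. Receiver $j$ therefore sees its own word, for which $\nu=b=c_j$, with a disturbance of norm at most 3, and decodes it.

Fewer than $2K$ codebooks are used, so a sum-rate of $M-4K\log(8K)$ is achieved. Hence (1) holds with $\alpha=1$ and $\tau=K+4K\log(8K)$. This constant is larger than the gap $3K-2$ that [1] obtains from [5], but its value plays no role in $\alpha^*$. ∎
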